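\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}
\title{Descope of the ALIA mission without loss of the light seeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ALIA mission was descoped to avoid sub-picometer interferometry, at the cost of the first mergers of light seed black holes. The present work asks whether that cost is necessary. For a given position noise $x$, a ceiling is proved on the all-angle averaged signal-to-noise ratio (SNR) attainable through the extragalactic foreground by any constellation, whatever its shape and armlength. In the long-arm limit an equilateral triangle reaches 86\% of its ceiling and a fully linked square 81\%. For a flat foreground spectrum, the optimum over constellations of $N$ spacecraft is of order $N^{5/6}x^{-1/3}$. With the fiducial foreground and the 5 pm budget of the descoped mission, no three spacecraft detect a $150M_\odot+150M_\odot$ binary at redshift 15, whereas four with sufficiently long arms do. Two triangular options with 15 million kilometer arms and larger optics are also given. One keeps the descoped noise budget and raises the SNR of this binary from 3.2 to 4.7. The other reaches 7.7 with a position noise 15 times, and an acceleration noise 10 times, those required by ALIA.
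\end{abstract}

\section{Introduction}

The ALIA concept \cite{Bender} can observe the mergers of black holes left by Pop III stars, but it asks for a position noise of $0.1\,\mathrm{pm}/\sqrt{\mathrm{Hz}}$. Gong et al \cite{Gong} identified this requirement as the main technological obstacle. They proposed instead a triangle with $3\times10^9$ m arms and a position noise of 5--8 pm, which became the basis of Taiji \cite{Taiji}. It reaches lighter binaries than LISA, though not the $150M_\odot$ seeds at which their merger histories begin.

Later concepts such as AMIGO \cite{AMIGO} and the Decihertz Observatory \cite{DO} gain sensitivity chiefly by lowering the instrumental noise. The foreground of extragalactic binaries \cite{FP,HN} limits that gain, as Perego et al \cite{Perego} show numerically for several fixed designs. Du, Xu and Luo \cite{Du} study the related effect of a Galactic foreground shared by several detectors. To our knowledge, it has not been determined what the best design can achieve at a given position noise.

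The aim of this report is to determine that optimum within a small factor, and to use it to choose better mission options. We rely on the optimal combination of time-delay interferometry (TDI) channels of Prince et al \cite{Prince} and on the averaged responses of Wang et al \cite{Wang}. Long arms \cite{LISAmax} and constellations of four spacecraft \cite{TEGO,Ni} have been proposed before for other purposes. What is new here is the ceiling, its near attainment, the dependence on the number of spacecraft, and the resulting options.

Section 2 states the design parameters, proves the limits and evaluates the options. Section 3 describes the consequences for light seeds and for intermediate mass ratio inspirals (IMRIs).

\section{Mission descope}

The proposed options are listed in Table \ref{par} together with the reference missions. Position noises are quoted per $\sqrt{\mathrm{Hz}}$ throughout.

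\begin{table}[h]
\caption{\label{par}Design parameters.}
\begin{center}
\begin{tabular}{llllll}
\br
Mission & Armlength & Telescope & Laser & 1-way position & Acceleration\\
 & $L$ ($10^9$ m) & $D$ (m) & $P$ (W) & noise $x$ (pm) & $a$ (m s$^{-2}/\sqrt{\mathrm{Hz}}$)\\
\mr
Option I & 15 & 1.0 & 6 & 5 & $3\times10^{-15}$\\
Option II & 15 & 1.25 & 30 & 1.5 & $3\times10^{-15}$\\
\mr
Descoped ALIA & 3 & 0.45--0.6 & 2 & 8--5 & $3\times10^{-15}$\\
AMIGO & 2.5 & 0.5 & 30 & 1.5 & $3\times10^{-16}$\\
ALIA & 0.5 & 1.0 & 30 & 0.1 & $3\times10^{-16}$\\
\br
\end{tabular}
\end{center}
\end{table}

The optics of Options I and II are sized by scaling the whole budget of the original LISA like shot noise,
\[
x=18\,\mathrm{pm}\;\frac{L}{5\times10^9\,\mathrm m}\Big(\frac{0.4\,\mathrm m}{D}\Big)^2\Big(\frac{2\,\mathrm W}{P}\Big)^{1/2}.
\]
This rule gives 8.5 and 4.8 pm for the two options of \cite{Gong} and 1.5 pm for AMIGO, so the comparison is on a common footing.

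\subsection*{Signal-to-noise ratio in the foreground}

Consider $N\ge3$ spacecraft at distinct positions $\mathbf r_i$. As is usual for sensitivity curves, the constellation is treated as static at each frequency $f$, and we put $k=2\pi f/c$. Discarding data cannot raise the SNR, so all $N(N-1)$ one-way links may be assumed present.

For the link $l$ from $j$ to $i$, with length $L_l$ and direction $\mathbf n$, put $u_l=kL_l$ and $\xi_l=e^{iu_l}$. A wave of amplitude $h$, direction $\hat{\mathbf k}$ and polarization tensor $e^\sigma$ ($\sigma=+,\times$) changes the optical path by $ihg_l/k$, where
\begin{equation}
g_l=\phi(\mathbf n)\,(E_i-\xi_lE_j),\qquad
\phi(\mathbf n)=\frac{\mathbf n\cdot e^\sigma\cdot\mathbf n}{2(1-\hat{\mathbf k}\cdot\mathbf n)},\qquad
E_i=e^{ik\hat{\mathbf k}\cdot\mathbf r_i}. \label{link}
\end{equation}
Let $\langle g,g'\rangle$ be the sky average of $\sum_\sigma g\bar g'$, and let $G$ be the Gram matrix of the $g_l$. Its diagonal entries are
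\begin{equation}
r(u)=\frac12\int_{-1}^1(1+\mu)^2\sin^2\frac{u(1-\mu)}2\,d\mu=\frac23-\frac1{u^2}+\frac{\sin2u}{2u^3}\le\frac23 . \label{r}
\end{equation}

Laser noise enters link $l$ as $p_i-\xi_lp_j$ and must be cancelled. If this expression vanishes on every link and $\xi_l^2\neq1$ on some arm, then all $p_i$ vanish. Hence, except at isolated frequencies, the combinations free of laser noise form a space of dimension $N(N-2)$. Let $G_0$ be the restriction of $G$ to this space, in an orthonormal basis. We call its eigenvalues $R_\alpha$ the \emph{responses}.

Each link has independent position noise $x$. Each end of an arm has a test mass with displacement noise $d=a/(2\pi f)^2$. The two links of an arm then have noise covariance with diagonal $x^2+2d^2$ and off-diagonal $2d^2\cos u$. The covariance $C$ of the laser-free channels therefore obeys
\begin{equation}
x^2\le C\le x^2+4d^2. \label{C}
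\end{equation}

The foreground is taken to be stationary, Gaussian, isotropic and unpolarized, with strain spectrum $S_h=3H_0^2\Omega_{\rm gw}/(2\pi^2f^3)$. It adds $S_hG_0/2k^2$ to $C$. For the source we use the leading-order inspiral amplitude
\[
\mathcal A=\sqrt{5/24}\;\pi^{-2/3}\,T_c^{5/6}\,(c/D_L)\,f^{-7/6},
\]
where $T_c$ is the redshifted chirp mass in time units. Averaged over sky position, polarization and inclination, its signal has covariance $\frac25\mathcal A^2G_0/k^2$. The mean square SNR of the optimal filter is four times the frequency integral of the trace of this matrix against the inverse noise covariance. That is,
\begin{equation}
\rho^2=\frac{16}5\int\frac{\mathcal A^2}{S_h}\,\nu\,df,\qquad
\nu=\Phi\Big(\frac{S_h}{2k^2}\,C^{-1/2}G_0C^{-1/2}\Big),\qquad
\Phi(Z)=\Tr\frac{Z}{1+Z}. \label{nu}
\end{equation}
Thus $\nu(f)$ counts the channels in which the foreground exceeds the instrumental noise. Once a channel is counted, lowering its noise brings nothing more.

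To fix the foreground we add the white dwarf fit of \cite{HN} to the black hole and neutron star background $6.9\times10^{-10}(f/25\,\mathrm{Hz})^{2/3}$ of \cite{LVK}. The sum is $(1.5,1.8,1.7,1.5)\times10^{-11}$ at $(5,10,20,30)$ mHz. We therefore adopt the flat spectrum
\[
\Omega_{\rm gw}=\Omega_0=1.7\times10^{-11},\qquad H_0=67.7\ \mathrm{km\,s^{-1}Mpc^{-1}}.
\]
Galactic confusion is allowed for by discarding $f<3$ mHz when a mission is evaluated.

The benchmark source is a $150M_\odot+150M_\odot$ binary at $z=15$, with $D_L=167$ Gpc and $T_c=0.01029$ s. It passes 3 mHz four months before merger. Write $F=f/\mathrm{mHz}$, $X=x/\mathrm{pm}$ and $\Lambda=1.416\times10^7$. Then
\begin{equation}
\rho^2=0.192\,J,\qquad J=\int F^{2/3}\nu\,dF,\qquad y:=\frac{S_h}{2k^2x^2}=\frac{\Lambda}{F^5X^2}. \label{J}
\end{equation}
For any other inspiral that sweeps the band, the factor 0.192 scales as $T_c^{5/3}/D_L^2$. Since
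\[
\int_0^\infty \frac{F^{2/3}\,dF}{1+F^5/b}=\frac{2\pi}{5\sqrt3}\,b^{1/3},
\]
a channel with constant response $R$ and noise $x$ contributes to $\rho^2$ the amount
\begin{equation}
KR^{1/3},\qquad K=33.7\,X^{-2/3}. \label{K}
\end{equation}

\subsection*{Limits set by the position noise}

The word \emph{ideal} below means that $a=0$ and that all frequencies are used. Both assumptions can only raise $\rho$.

\begin{theorem}
Put $R^{(N)}=2(N-1)/[3(N-2)]$. For every constellation of $N$ spacecraft with position noise at least $x$ on each link, every spectrum $S_h$ and almost every $f$,
\begin{equation}
\nu\le N(N-2)\,\frac{yR^{(N)}}{1+yR^{(N)}}. \label{ceil}
\end{equation}
For the flat foreground, $\rho^2\le KN(N-2)(R^{(N)})^{1/3}$. In particular,
\[
\rho\le10.6\,X^{-1/3}\quad(N=3),\qquad \rho\le16.5\,X^{-1/3}\quad(N=4).
\]
\end{theorem}

\noindent\emph{Proof.} Since $C\ge x^2$, we have $\nu\le\sum_\alpha yR_\alpha/(1+yR_\alpha)$. By (\ref{r}), $\sum_\alpha R_\alpha\le\Tr G\le\frac23N(N-1)$, so the mean of the $N(N-2)$ responses is at most $R^{(N)}$. The function $t/(1+t)$ is increasing and concave, which gives (\ref{ceil}). Integration by (\ref{K}) gives the rest. \hfill$\square$

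\medskip
The ceiling holds for any shape, armlength, telescope, laser and test mass. It is also nearly reached.

\begin{theorem}
Let the constellation be dilated at fixed $x$, in the flat foreground.
\begin{enumerate}
\item An ideal equilateral triangle has $\liminf\rho^2\ge2.48K$. Its SNR then exceeds 86\% of the ceiling for $N=3$.
\item An ideal square with both diagonals has $\liminf\rho^2\ge5.30K$. Its SNR then exceeds 81\% of the ceiling for $N=4$.
\item With $x=5$ pm, $a=3\times10^{-15}\,\mathrm{m\,s^{-2}}/\sqrt{\mathrm{Hz}}$ and $f\ge3$ mHz, the square has $\liminf\rho>7.3$.
\end{enumerate}
\end{theorem}

\noindent\emph{Proof.} We use the Hellings--Downs integral \cite{HD}. For directions separated by an angle $\gamma$,
\begin{equation}
\langle\phi(\mathbf n),\phi(\mathbf n')\rangle=\tfrac13\chi(\gamma),\qquad
\chi=1-\tfrac12t+3t\ln t,\qquad t=\sin^2\tfrac\gamma2 . \label{HD}
\end{equation}
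Let $M_i$ be the matrix of these products for the $2(N-1)$ links that end or start at spacecraft $i$. Their directions are those of the arms at $i$, taken with both signs.

By (\ref{link}), a combination $\sum w_lg_l$ equals $\sum_iE_i\psi_i$, where $\psi_i$ is a combination of the functions $\phi$ at spacecraft $i$. The $\phi$ are bounded, so the Riemann--Lebesgue lemma makes $\langle E_i\psi_i,E_j\psi_j\rangle$ tend to zero for $i\ne j$, uniformly for $|w|=1$. Each $w_l$ occurs at two spacecraft, with a factor of modulus one. Up to an error that tends to zero, $G_0$ is therefore twice the restriction of $\bigoplus M_i$ to a subspace. Eigenvalue interlacing \cite{Bhatia} gives
\begin{equation}
R_\alpha\ge2\lambda_\alpha\Big(\bigoplus_iM_i\Big)-o(1), \label{inter}
\end{equation}
with both lists in increasing order.

\emph{The square.} The three arms at a corner lie at $0^\circ$, $45^\circ$ and $90^\circ$. From (\ref{HD}),
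\[
\chi(45^\circ)=0.08276,\quad\chi(90^\circ)=-0.28972,\quad\chi(135^\circ)=0.16775,\quad\chi(180^\circ)=0.5 .
\]
Under $\mathbf n\to-\mathbf n$, the matrix $3M_i$ splits into an odd and an even block,
\[
\begin{pmatrix}0.5&-0.0850&0\\-0.0850&0.5&-0.0850\\0&-0.0850&0.5\end{pmatrix},\qquad
\begin{pmatrix}1.5&0.2505&-0.5794\\0.2505&1.5&0.2505\\-0.5794&0.2505&1.5\end{pmatrix}.
\]
The first has eigenvalues $0.5$ and $0.5\pm0.1202$. Those of the second exceed $0.67$ by Gershgorin's theorem. By (\ref{inter}), in the limit four responses are at least $0.253$ and the other four at least $1/3$. Fatou's lemma and (\ref{K}) give
\[
\liminf\rho^2\ge4K\,(0.253^{1/3}+3^{-1/3})>5.30K .
\]
The ceiling is $8K$, which proves (ii).

For (iii), note that $4d^2=2.31\times10^4F^{-4}\,\mathrm{pm}^2$. By (\ref{C}), a response $R$ contributes at least $(1+F^5/b+\epsilon F)^{-1}$ to $\nu$, where $b=\Lambda R/X^2$ and $\epsilon=2.31\times10^4/(\Lambda R)$. We use
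\[
\frac1{B+\epsilon F}\ge\frac1B-\frac{\epsilon F}{B^2},\qquad
\int_0^\infty\frac{t^{5/3}\,dt}{(1+t^5)^2}=\frac{7\pi}{75\sin(8\pi/15)}<0.295 .
\]
The contribution to $J$ from $F\ge3$ is then at least
\[
0.7255\,b^{1/3}-\tfrac35\,3^{5/3}-0.295\,\epsilon\,b^{8/15}.
\]
At $X=5$ this exceeds $33.1$ for $R=0.253$ and $36.9$ for $R=1/3$. Hence $\liminf J\ge280$, and (iii) follows from (\ref{J}).

\emph{The triangle.} Put $u=kL$, $\xi=e^{iu}$ and $\kappa=\cos u$. Let $g_j^+$ be the link $j\to j+1$ and $g_j^-$ its reverse. By symmetry, $G$ is determined by $r$ and
\[
q=\langle g_0^+,g_0^-\rangle,\qquad
m=\langle g_0^+,g_1^-\rangle=\langle g_1^+,g_0^-\rangle,\qquad
s=\langle g_1^+,g_0^+\rangle=\langle g_0^-,g_1^-\rangle,
\]
where $q$ and $m$ are real. For $\zeta^3=1$ define $g^\pm(\zeta)=3^{-1/2}\sum_j\zeta^{-j}g_j^\pm$. The three laser-free channels are
\[
(1-\xi\zeta)\,g^+(\zeta)-(\zeta-\xi)\,g^-(\zeta).
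\]
They are the channels $T$ (for $\zeta=1$) and $A,E$ of \cite{Prince}, and they diagonalize both $G_0$ and $C$. We have
\[
\|g^\pm(\zeta)\|^2=r+2\,\mathrm{Re}(\zeta^{\mp1}s),\qquad
\langle g^+(\zeta),g^-(\zeta)\rangle=q+2m\,\mathrm{Re}\,\zeta .
\]
Dividing the squared norm of each channel by that of its coefficients gives
\begin{equation}
R_T=r-q+2\,\mathrm{Re}\,s-2m,\qquad
R_A=R_E=r+\frac{\mathrm{Re}[(\bar\xi-2-2\xi)s]+(1+2\kappa)(q-m)}{2+\kappa}. \label{AT}
\end{equation}

For large $u$, up to vanishing terms, (\ref{HD}) gives
\[
r=\tfrac23,\qquad q=-\tfrac13\kappa,\qquad m=\tfrac13\chi(60^\circ)=-0.054907,\qquad s=-\tfrac13\xi\chi(120^\circ)=0.007428\,\xi .
\]
The responses therefore approach
\begin{equation}
R_T=0.7765+0.3482\,\kappa,\qquad R_A=1.8210-0.6964\,\kappa-\frac{2.2316}{2+\kappa}. \label{long}
\end{equation}
The first lies in $[0.428,1.125]$, and its mean over $u$ exceeds $0.776$. The second lies in $[0.285,0.721]$, and its mean exceeds $0.532$, because $(2+\kappa)^{-1}$ has mean $1/\sqrt3$.

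The integrand of $J$ is dominated by the integrable ceiling, and $\kappa$ oscillates ever faster in $f$ as $L$ grows. So $\rho^2/K$ tends to the mean of $2R_A^{1/3}+R_T^{1/3}$ over $u$. Bounding the cube root from below by its chord on each of the two intervals gives $2(0.793)+0.896>2.48$. The ceiling is $3(4/3)^{1/3}K=3.302K$, which proves (i). \hfill$\square$

\medskip
One additional spacecraft is thus worth more than a second triangle. By (\ref{long}) and concavity, two long-arm equilateral triangles give at most $5.1K$. The square gives at least $5.30K$ with the same twelve links. For large $N$ the responses cannot all stay of order one, and the true growth is as follows.

\begin{theorem}
There are constants $c_1,c_2>0$ such that, for all $N\ge3$ and the flat foreground, the supremum of $\rho^2$ over ideal constellations of $N$ spacecraft lies between $c_1KN^{5/3}$ and $c_2KN^{5/3}$. The best SNR is therefore of order $N^{5/6}x^{-1/3}$.
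\end{theorem}

\noindent\emph{Proof.} We use the expansion \cite{Gair}
\begin{equation}
\tfrac13\chi(\gamma)=\sum_{\ell\ge2}\frac{2\ell+1}{(\ell-1)\ell(\ell+1)(\ell+2)}\,P_\ell(\cos\gamma). \label{Leg}
\end{equation}
We also use two facts about $\Tr F_0(Z)$, for positive matrices $Z$ and concave $F_0$ with $F_0(0)=0$ \cite{Bhatia}. It is subadditive in $Z$, and it does not decrease when off-diagonal blocks are deleted.

\emph{Upper bound.} Split each $g_l$ into its receiver and emitter terms, with Gram matrices $G'$ and $G''$. Then $G\le2G'+2G''$. Group the rows of $G'$ by receiver and those of $G''$ by emitter. This gives
\[
\nu\le\Phi(yG)\le\sum_M\Phi(2yM).
\]
The sum runs over $2N$ matrices $M$ of size $n=N-1$, with entries (\ref{HD}) that do not depend on frequency. By (\ref{K}), $\rho^2\le K\sum_M\Tr(2M)^{1/3}$.

The term of degree $\ell$ in $M$ is positive semidefinite, with rank at most $2\ell+1$ and trace $O(n\ell^{-3})$. The terms with $\ell>\sqrt n$ together have rank at most $n$ and trace $O(1)$. Since $\Tr Z^{1/3}\le(\operatorname{rank}Z)^{2/3}(\Tr Z)^{1/3}$,
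\[
\Tr M^{1/3}=O\Big(n^{1/3}\sum_{\ell\le\sqrt n}\ell^{-1/3}+n^{2/3}\Big)=O(n^{2/3}).
\]
Summing over the $2N$ matrices gives the upper bound.

\emph{Lower bound.} Place the spacecraft on a sphere, with mutual distances at least a constant times $N^{-1/2}$ of its radius. By the law of sines, the $2(N-1)$ directions $\mathbf n_\alpha$ at any spacecraft are separated by at least an angle $\delta$ of order $N^{-1/2}$.

We bound $M_i$ from below by the localization method familiar from interpolation on spheres \cite{NSW}. Fix a smooth function $\beta$ on $[0,\infty)$, supported in $[0,1)$, with $\beta(0)=1$ and $\int\beta\,dt=\int t\beta\,dt=0$. For coefficients $w_\alpha$ put
\[
v(\mathbf n)=\sum_\alpha\bar w_\alpha\,\beta\Big(\frac{1-\mathbf n\cdot\mathbf n_\alpha}{\eta}\Big),\qquad \eta=1-\cos\frac\delta2 .
\]
The terms have disjoint supports and no harmonics of degree 0 or 1. Also $\sum_\alpha w_\alpha v(\mathbf n_\alpha)=|w|^2$. On each cap the Laplacian acts as $\eta^{-1}\partial_t\,t(2-\eta t)\,\partial_t$, and the area element is $2\pi\eta\,dt$. Hence $\|\Delta v\|^2_{L^2}=O(|w|^2/\eta)$.

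Expand $v$ in spherical harmonics and apply the Cauchy--Schwarz inequality with the weights in (\ref{Leg}). Since $(\ell-1)\ell(\ell+1)(\ell+2)\le\ell^2(\ell+1)^2$, we obtain
\[
|w|^4\le\frac1{4\pi}\,(w^\dagger M_iw)\,\|\Delta v\|^2_{L^2}.
\]
So the least eigenvalue of $M_i$ is at least a constant times $1/N$. By (\ref{inter}), the same holds for all $N(N-2)$ responses as the sphere is dilated. Fatou's lemma and (\ref{K}) give the lower bound. \hfill$\square$

\subsection*{Options with finite arms}

For the equilateral triangle the required sky averages are known in closed form \cite{Wang}. In the present notation, with $W=\mathrm{Ci}-i\,\mathrm{Si}$,
\begin{align*}
q&=\frac{\sin u-u\cos u}{u^3}-\frac{\cos u}3,\\
4m&=\frac76-\ln4+\frac{11\sin u-4\sin2u}{4u}-\frac{10+5\cos u-2\cos2u}{4u^2}\\
&\qquad+\frac{5\sin u+4\sin2u}{4u^3}+2\,[\mathrm{Ci}(2u)-\mathrm{Ci}(u)],\\
\tfrac43\bar\xi s&=\ln\frac43-\frac5{18}+\frac{i(-5\bar\xi+8\bar\xi^2-3\bar\xi^3)}{8u}-\frac{4+9\bar\xi+12\bar\xi^2+\bar\xi^3}{24u^2}\\
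&\qquad+\frac{i(-8-5\bar\xi+8\bar\xi^2+5\bar\xi^3)}{24u^3}+W(u)-2W(2u)+W(3u).
\end{align*}
The noises of the normalized channels are
\[
C_A=x^2+4d^2\,\frac{1+\kappa+\kappa^2}{2+\kappa},\qquad C_T=x^2+2d^2(1-\kappa).
\]
With $Y_\alpha=yx^2R_\alpha/C_\alpha$, equation (\ref{nu}) becomes
\begin{equation}
\nu=\frac{2Y_A}{1+Y_A}+\frac{Y_T}{1+Y_T}. \label{nutri}
\end{equation}
Table \ref{resp} lists these expressions, evaluated by hand. For the shorter reference missions, $R_A\simeq0.3u^2(1-0.17u^2)$ is accurate to one percent when $u\le1$.

\begin{table}[h]
\caption{\label{resp}Responses for $L=15\times10^9$ m, and the channel count $\nu$. The last column is the best option of \cite{Gong} at the same frequencies.}
\begin{center}
\begin{tabular}{lllllll}
\br
$u$ & $f$ (mHz) & $R_A$ & $R_T$ & $\nu$, Option I & $\nu$, Option II & $\nu$, descoped (5 pm)\\
\mr
1 & 3.18 & 0.251 & 0.00046 & 2.17 & 2.24 & 1.35\\
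1.5 & 4.77 & 0.435 & 0.0047 & 2.33 & 2.52 & 1.38\\
2 & 6.36 & 0.487 & 0.0225 & 2.37 & 2.69 & 1.25\\
2.5 & 7.95 & 0.321 & 0.0707 & 2.17 & 2.72 & 1.03\\
3 & 9.54 & 0.106 & 0.167 & 1.33 & 2.44 & 0.80\\
3.5 & 11.13 & 0.203 & 0.318 & 1.28 & 2.52 & 0.60\\
4 & 12.72 & 0.497 & 0.513 & 1.36 & 2.65 & 0.44\\
4.5 & 14.31 & 0.650 & 0.725 & 1.16 & 2.59 & 0.33\\
5 & 15.90 & 0.609 & 0.913 & 0.84 & 2.39 & 0.24\\
6 & 19.09 & 0.386 & 1.096 & 0.36 & 1.68 & 0.14\\
7 & 22.27 & 0.497 & 0.965 & 0.19 & 1.24 & 0.080\\
8 & 25.45 & 0.763 & 0.654 & 0.11 & 0.89 & 0.048\\
9 & 28.63 & 0.421 & 0.418 & 0.037 & 0.36 & 0.029\\
10 & 31.81 & 0.433 & 0.479 & 0.023 & 0.24 & 0.017\\
\br
\end{tabular}
\end{center}
\end{table}

The trapezoidal rule on the last three columns gives $J=113$, $276$ and $50$. The rest of the band adds about $4$, $33$ and $2$, where (\ref{long}) is used for the two options at $u>10$. These figures are ordinary quadratures and are not part of the theorems. Option II exceeds $\rho=7$, which requires $J=255$, on the tabulated band alone.

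The table also shows where the gain comes from. Longer arms keep $A$ and $E$ above the instrumental noise to a higher frequency. They also turn $T$, which is almost blind in the descoped design, into a third signal channel.

\section{Scientific case study}

We keep the threshold 7 of \cite{Gong}, but apply it to the optimal combination of all channels, for every mission alike. Table \ref{reach} follows from (\ref{J}) and (\ref{nutri}) with $f\ge3$ mHz. Since $\rho$ grows as the $5/6$ power of the mass, the lightest equal-mass binary detected at $z=15$ has total mass $300M_\odot(7/\rho)^{6/5}$.

\begin{table}[h]
\caption{\label{reach}SNR of the benchmark binary and lightest total mass detected at $z=15$. LISA is taken with $2.5\times10^9$ m arms and $a=3\times10^{-15}\,\mathrm{m\,s^{-2}}/\sqrt{\mathrm{Hz}}$.}
\begin{center}
\begin{tabular}{llll}
\br
Mission & $x$ (pm) & $\rho$ & Lightest mass ($M_\odot$)\\
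\mr
LISA & 15 & 1.4 & 2000\\
Descoped ALIA (Taiji) & 8 & 2.4 & 1100\\
Descoped ALIA & 5 & 3.2 & 780\\
Option I & 5 & 4.7 & 480\\
Any three spacecraft (Theorem 1) & 5 & $<6.2$ & $>340$\\
Long-arm square (Theorem 2) & 5 & $>7.3$ & $<290$\\
AMIGO & 1.5 & 5.7 & 390\\
Option II & 1.5 & 7.7 & 270\\
ALIA & 0.1 & 12 & 160\\
\br
\end{tabular}
\end{center}
\end{table}

At the noise budget of the descoped mission, \emph{four is the least number of spacecraft that detects the benchmark binary}. Three fail for every shape and size by Theorem 1. Four suffice by Theorem 2.

With three spacecraft, Theorem 1 requires $x<3.5$ pm, and Option II shows that 1.5 pm is enough. Sub-picometer interferometry is therefore not needed for this science objective. Option II exceeds the SNR of AMIGO by about 35\% at the same position noise, with ten times the acceleration noise.

Option I changes neither noise requirement of \cite{Gong}. It gains a factor 1.5 in SNR over the best option there, and nearly 2 over Taiji. In the prolonged accretion model of \cite{Gong}, binaries at $z=15$ are typically lighter than $600M_\odot$. Option I enters this population, and Option II reaches down to a pair of seeds.

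The absolute thresholds depend on the foreground, whose white dwarf part is uncertain by about a factor two either way \cite{HN}. The ideal SNRs scale as $\Omega_0^{-1/3}$, and three spacecraft at 5 pm remain excluded for $\Omega_0\ge1.2\times10^{-11}$. The fractions 86\% and 81\% and the law $N^{5/6}x^{-1/3}$ do not depend on $\Omega_0$. The bound (\ref{ceil}) holds for any spectrum.

\subsection*{IMRIs in dense star clusters}

The count $\nu$ does not depend on the source, so Table \ref{resp} applies to IMRIs as well. At every tabulated frequency up to 25 mHz, Option I has at least 1.6 times the $\nu$ of the best descoped option. For IMRIs that accumulate their SNR in this band, the range grows by about $\sqrt{1.6}$ or more. In the Euclidean approximation, this doubles the number detected. Above 25 mHz the advantage is smaller or absent.

\section{Concluding remarks}

The light seed reach available at a given position noise has been determined to within 14\% in SNR for three spacecraft, within 19\% for four, and within a constant factor for any number. Because of the foreground, the best SNR improves only as the cube root of the metrology. Longer arms and additional links can therefore recover much of what the descope gave up.

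These gains have a cost. Options I and II need larger optics than the descoped mission. The Keplerian rate of arm flexing grows as $L^2$ \cite{Nayak}, so it is about 25 times larger. ALIA itself remains more sensitive than either option. The result for the square is asymptotic, and we have not determined the armlength at which it passes the threshold. That armlength, and an orbit design for the longer arms, are the next matters to settle.

\section*{References}
\begin{thebibliography}{99}
\bibitem{Bender} Bender P L 2004 \emph{Class. Quantum Grav.} \textbf{21} S1203
\bibitem{Gong} Gong X et al 2015 \emph{J. Phys.: Conf. Ser.} \textbf{610} 012011 (arXiv:1410.7296)
\bibitem{Taiji} Luo Z, Wang Y, Wu Y, Hu W and Jin G 2021 \emph{Prog. Theor. Exp. Phys.} \textbf{2021} 05A108
\bibitem{AMIGO} Baibhav V et al 2019 arXiv:1908.11390
\bibitem{DO} Arca Sedda M et al 2020 \emph{Class. Quantum Grav.} \textbf{37} 215011
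\bibitem{FP} Farmer A J and Phinney E S 2003 \emph{Mon. Not. R. Astron. Soc.} \textbf{346} 1197
\bibitem{HN} Hofman S and Nelemans G 2024 arXiv:2407.10642
\bibitem{Perego} Perego A, Bonetti M, Sesana A, Toonen S and Korol V 2025 arXiv:2510.18695
\bibitem{Du} Du M, Xu P and Luo Z 2026 arXiv:2609.16477
\bibitem{Prince} Prince T A, Tinto M, Larson S L and Armstrong J W 2002 \emph{Phys. Rev.} D \textbf{66} 122002
\bibitem{Wang} Wang P-P, Tan Y-J, Qian W-L and Shao C-G 2021 \emph{Phys. Rev.} D \textbf{103} 063021
\bibitem{LISAmax} Martens W, Khan M and Bayle J-B 2023 \emph{Class. Quantum Grav.} \textbf{40} 195022
\bibitem{TEGO} Jin H-B and Qiao C-F 2024 arXiv:2405.03492
\bibitem{Ni} Ni W-T 2024 arXiv:2409.00927
\bibitem{LVK} Abbott R et al 2023 \emph{Phys. Rev.} X \textbf{13} 011048
\bibitem{HD} Hellings R W and Downs G S 1983 \emph{Astrophys. J.} \textbf{265} L39
\bibitem{Bhatia} Bhatia R 1997 \emph{Matrix Analysis} (New York: Springer)
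\bibitem{Gair} Gair J, Romano J D, Taylor S and Mingarelli C M F 2014 \emph{Phys. Rev.} D \textbf{90} 082001
\bibitem{NSW} Narcowich F J, Sivakumar N and Ward J D 1998 \emph{Adv. Comput. Math.} \textbf{8} 127
\bibitem{Nayak} Nayak K R, Koshti S, Dhurandhar S V and Vinet J-Y 2006 \emph{Class. Quantum Grav.} \textbf{23} 1763
\end{thebibliography}
\end{document}
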